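# Transfer Learning for Nonparametric Classification: The Minimax Rate for Every Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source distribution with the same Bayes classifier as the target can speed up learning. Cai and Wei determined the size of this gain under the posterior drift model when the target regression function has Hölder smoothness $\beta\le1$. We solve the problem for all $\beta>1$, all margin and relative signal exponents, and all pairs of sample sizes, with no smoothness assumption on the source.

The minimax rate is a maximum over an explicit polygonal line, and it can be polynomially slower than the formula for $\beta\le1$. In some regimes the two samples together give a polynomially faster rate than either gives alone. The bounds match up to constants in every dimension $d\ge2$ outside an explicit exceptional set of parameters, and up to logarithmic factors otherwise. Multiple source distributions are also treated.

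## 1. Introduction

Labeled data from the population of interest are often scarce, while data from a related population are plentiful. Suppose we observe $n_P$ pairs $(X,Y)\in[0,1]^d\times\{0,1\}$ from a source distribution $P$ and $n_Q$ pairs from a target distribution $Q$. How much can the source sample contribute to classification under $Q$?

Cai and Wei (2021) answered this question under a posterior drift model. The regression functions $\eta_P$ and $\eta_Q$ lie on the same side of $1/2$, and $|\eta_P-\frac12|\ge C_\gamma|\eta_Q-\frac12|^\gamma$. If $\eta_Q$ is $\beta$-Hölder with $\beta\le1$ and $Q$ has margin exponent $\alpha\le d/\beta$, the minimax excess risk is of order
$$\Big(n_P^{\frac{2\beta+d}{2\gamma\beta+d}}+n_Q\Big)^{-\frac{\beta(1+\alpha)}{2\beta+d}}.\tag{1.1}$$
They left the case $\beta>1$ open.

Later work has extended the model in other directions. Liu, Li and Shang (2020) add smoothness of $\eta_P$. Reeve, Cannings and Samworth (2021) and Fan, Gao and Klusowski (2023) allow the two Bayes classifiers to differ. Auddy, Cai and Chakraborty (2024) impose privacy constraints. To our knowledge, the Hölder results in these papers are confined to $\beta\le1$. For a single sample, Audibert and Tsybakov (2007) cover all $\beta$ by local polynomial regression. That method does not apply to the source, because $\eta_P$ need not even be continuous.

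In this paper we show that for $\beta>1$ the minimax rate is
$$R=\max_{(e,a)\in\mathcal P}\Big(n_P^{\frac{2\beta+d}{(2\gamma+e)\beta}}+n_Q\Big)^{-\frac{\beta(1+a)}{2\beta+d}},\tag{1.2}$$
where $\mathcal P$ is a polygonal line with at most four vertices that depends only on $(\alpha,\beta,d)$. Formula (1.1) corresponds to the single point $(e,a)=(d/\beta,\alpha)$.

The reason for the change is geometric. Perturb $\eta_Q$ by $t$ on a cube of side $t^{1/\beta}$. The target sample sees the perturbation on the whole cube. The source sample is only guaranteed to see it where the Bayes label changes, and for $\beta>1$ this can be a thin layer. The line $\mathcal P$ records the largest total volume $t^a$ that such layers can have when each has volume at most $t^e$.

The maximum in (1.2) may lie inside an edge, and the two samples then complement each other. Effects of this kind have been found in other models by Hanneke and Kpotufe (2024) and Zhou and Yang (2025).

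Section 2 gives the model and Section 3 the minimax rate. Section 4 treats multiple sources, and Section 5 discusses what remains open. The main results are proved in Section 6 and the auxiliary lemmas in Section 7.

## 2. Problem Formulation

### 2.1 Notation and definitions

We write $\lambda$ for Lebesgue measure and $B(x,r)$ for a Euclidean ball. A number is dyadic if it is a power of two. An $r$-cube is a cell of the dyadic partition of $[0,1]^d$ with side $r$. The constants $c,C$ and those in $\lesssim$ and $\asymp$ depend only on the parameters of the model.

### 2.2 Posterior drift in nonparametric classification

The two samples are independent, each is i.i.d., and $n_P+n_Q\ge1$. Put $f=\eta_Q-\frac12$ and $g=\eta_P-\frac12$. The excess risk of a classifier $\psi$ is
$$\mathcal E_Q(\psi)=2\int|f|\,\mathbb I\{\psi\ne\mathbb I\{f>0\}\}\,dQ_X .$$

**Definition 1** (Strong Density). $P_X$ and $Q_X$ have a common support $\Omega\subset[0,1]^d$, on which their densities lie between $\mu_->0$ and $\mu_+$. Moreover $\lambda(\Omega\cap B(x,r))\ge c_\mu\lambda(B(x,r))$ for $x\in\Omega$ and $r\le r_\mu$.

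**Definition 2** (Relative Signal Exponent). On $\Omega$ we have $fg\ge0$ and $|g|\ge C_\gamma|f|^\gamma$.

**Definition 3** (Smoothness). The function $f$ extends from $\Omega$ to a member of $\mathcal H(\beta,C_\beta)$. This class consists of the functions on $\mathbb R^d$ whose derivatives of orders $0,\dots,\lceil\beta\rceil-1$ are bounded by $C_\beta$, those of the top order being $(\beta+1-\lceil\beta\rceil)$-Hölder with constant $C_\beta$.

**Definition 4** (Margin). $Q_X(|f|<t)\le C_\alpha t^\alpha$ for all $t>0$.

Let $\Pi$ be the set of pairs $(P,Q)$ satisfying Definitions 1–4. This is the parameter space of Cai and Wei, with the restriction $\beta\le1$ removed. From now on $\beta>1$, $\gamma>0$ and $0\le\alpha\le d$.

**Remark 1.** The range $\alpha>d$ is trivial. If $|f(x)|\le r$ at some $x\in\Omega$, then $|f|\lesssim r$ on $B(x,r)$, so $r^d\lesssim r^\alpha$. Hence $|f|$ is bounded away from zero on $\Omega$.

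**Remark 2.** If $d=1$ and $1/\beta<\alpha<1$, the margin condition automatically holds with the larger exponent $1/\lfloor1/\alpha\rfloor$ (Section 7.4). In this case we replace $\alpha$ by that value throughout.

## 3. Minimax Rate of Convergence

Let
$$\kappa=\begin{cases}1,&\alpha\ge1,\\ \min\{\beta,\lfloor1/\alpha\rfloor+1\},&\alpha<1,\end{cases}\qquad k=\lceil\kappa\rceil-1,\qquad\zeta=1-\frac\kappa\beta ,$$
with $1/0=\infty$. Thus $\kappa=\beta$ if $\alpha\beta\le1$, and $k=\lfloor1/\alpha\rfloor$ if $1/\beta<\alpha<1$. Define
$$M_1=\Big(\frac d\beta+\alpha\zeta,\ \alpha\Big),\qquad M_2=\Big(\frac d\beta+\frac\zeta k,\ \alpha(1-\zeta)+\frac\zeta k\Big),$$
$$M_3=\Big(\frac{d-1}\beta+\frac1k,\ \frac1k\Big),\qquad M_4=\Big(d,\ d-\frac{d-(\alpha\vee1)}\beta\Big).$$
If $1/\beta<\alpha<1$, let $\mathcal P$ be the polygonal line $M_1M_2M_3M_4$. Otherwise let $\mathcal P$ be the segment $M_1M_4$. Define $R$ by (1.2).

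We call the parameters *exceptional* in any of three cases:

1. $d=1$;
2. $(1+a)/(2\gamma+e)$ is constant along an edge of $\mathcal P$ of positive length;
3. $\alpha\beta=1$ and $2\gamma+(d-1)/\beta<1$.

For $d\ge2$ and $\alpha\beta\neq1$, at most three values of $\gamma$ are exceptional.

**Theorem 3.1** (Upper Bound). *If the parameters are not exceptional, there is a classifier $\hat\psi$ with*
$$\sup_{(P,Q)\in\Pi}\mathbb E\,\mathcal E_Q(\hat\psi)\le CR .$$
*For exceptional parameters the same holds with an additional factor $\log^C(2+n_P)$.*

Some condition on the constants is needed for $\Pi$ to be nonempty. In all lower bounds we assume that $\mu_-<1$ and $r_\mu\le1$, and that $C_\alpha$, $\mu_+$ and $1/c_\mu$ are large enough in terms of the other parameters.

**Theorem 3.2** (Lower Bound). *For all parameters,*
$$\inf_{\hat\psi}\sup_{(P,Q)\in\Pi}\mathbb E\,\mathcal E_Q(\hat\psi)\ge cR .$$

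We comment on the rate.

- If $n_Q=0$, then $R=n_P^{-\min(1+a)/(2\gamma+e)}$, where the minimum is over the vertices of $\mathcal P$. This is polynomially slower than (1.1) whenever $\alpha>0$ and $\kappa<\beta$, and in particular for all $\alpha\ge1$.

- If $\alpha\ge1$ and $2\gamma+(d-\alpha)/\beta>1$, then
$$R\asymp\Big(n_P^{\frac{2\beta+d}{2\gamma\beta+d+\alpha(\beta-1)}}+n_Q\Big)^{-\frac{\beta(1+\alpha)}{2\beta+d}} .$$
Source observations are therefore worth less than target observations even for $\gamma=1$. For $\alpha=\gamma=1$ and $n_Q=0$, the exponent is the one for estimating a $\beta$-smooth decision boundary in Mammen and Tsybakov (1999).

- Take $d=\beta=2$, $\gamma=1$ and $\alpha=3/4$. Formula (1.1) would give $(n_P+n_Q)^{-7/12}$, whereas
$$R\asymp\begin{cases}n_P^{-4/7},&n_Q\le n_P^{6/7},\\ n_P^{-1/2}\,n_Q^{-1/12},&n_P^{6/7}\le n_Q\le n_P,\\ n_Q^{-7/12},&n_Q\ge n_P.\end{cases}$$
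Inside the middle range, discarding either sample costs a polynomial factor.

The exceptional set cannot be removed entirely from Theorem 3.1.

**Proposition 3.3.** *Let $1<\alpha<d$, $2\gamma+(d-\alpha)/\beta=1$, $n_Q=0$ and $n_P\ge2$. Then $R=1/n_P$, but the minimax excess risk is of order $(\log n_P)/n_P$.*

## 4. Multiple Source Distributions

Let $P_1,\dots,P_m$ be a fixed number of sources, with independent samples of sizes $n_1,\dots,n_m$. Suppose that each pair $(P_i,Q)$ satisfies Definitions 1–4 with relative signal exponent $\gamma_i$.

**Theorem 4.1.** *Theorems 3.1 and 3.2 hold with $n_P=\sum_in_i$ and*
$$R=\max_{(e,a)\in\mathcal P}\Big(n_Q+\sum_{i=1}^mn_i^{\frac{2\beta+d}{(2\gamma_i+e)\beta}}\Big)^{-\frac{\beta(1+a)}{2\beta+d}},$$
*the parameters being exceptional if they are so for some $\gamma_i$.*

## 5. Discussion

Together with (1.1), our results give the minimax exponent of the posterior drift model for every smoothness. Three questions remain.

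First, we have not determined the logarithmic factors at all exceptional parameters. Second, the classifier in Theorem 3.1 comes from a minimax argument and depends on the parameters, so efficient and adaptive procedures for $\beta>1$ are still to be found. Third, the rate is tied to Definitions 1 and 4. The lower bound uses the irregular supports that Definition 1 permits. The upper bound uses the margin condition as stated in arXiv:1906.02903, without excluding the set $\{f=0\}$. Variants of these conditions may give other rates.

## 6. Proofs

Let $a(\cdot)$ be the function with graph $\mathcal P$, and let $e_0$ be the largest $e$ with $a(e)=\alpha$. This is the abscissa of $M_3$ if $k\alpha=1$, and of $M_1$ otherwise. In both cases $e_0\ge d/\beta$. Put
$$n=n_P,\qquad v(t)=\frac1{nt^{2\gamma}},\qquad t_Q=n_Q^{-\beta/(2\beta+d)},$$
and define $t_0\le t_P$ by $v(t_0)=t_0^{e_0}$ and $v(t_P)=t_P^d$. Then
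$$R\asymp\max_{e_0\le e\le d}\big(n^{-1/(2\gamma+e)}\wedge t_Q\big)^{1+a(e)}.\tag{6.1}$$

For $w=t^e$ with $e_0\le e\le d$, let $\Psi(t,w)=t^{a(e)}$. For $w\le t^d$, let $\Psi(t,w)=wt^{-(d-(\alpha\vee1))/\beta}$. On each of finitely many pieces, $\Psi=t^{a_j}w^{\tau_j}$ with $a_j\le d$ and $\tau_j>0$. Finally, let
$$N(r,b)=r^{1-d}(r\vee b)^{\kappa\alpha-1},\qquad V(t,b)=b^{\kappa\alpha}(t/b^\kappa)^{1/k},$$
with $V(t,b)=t^\alpha$ if $k=0$.

### 6.1 Proof of Theorem 3.1

Audibert and Tsybakov (2007, Theorem 3.3) show that, under Definitions 1, 3 and 4, the target sample alone gives excess risk $\lesssim t_Q^{1+\alpha}$. This settles the case $t_Q\le t_0$. If $\alpha=d$, then $t_0=t_P$, and (1.1) with $\beta=1$ and $n_Q=0$ gives the bound $t_P^{1+\alpha}$. We may therefore assume that $\alpha<d$, that $t_0<t_Q$, and that $n$ is large. Note that $R\gtrsim t_0^{1+\alpha}$.

We use four lemmas. The first connects $N$ and $V$ with the line $\mathcal P$.

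**Lemma 6.1** (Balance). *Let $\alpha\beta>1$, $h\asymp t^{1/\beta}$ and $w\le t^{e_0}$. Then, summing over dyadic $b$,*
$$wN(h,h)+\mathbb I\{k\ge1\}\sum_{h<b\le1}\min\{V(t,b),\,wN(h,b)\}\lesssim\Psi(t,w).$$
*Moreover, some $b\in[t^{1/\kappa},1]$ satisfies $\min\{V(t,b),wN(h,b)\}\gtrsim\Psi(t,w)$. One can take $b=t$ if $k=0$, and $b=1$ if $k\alpha=1$. If $\alpha\beta=1$, the first bound holds with an additional factor $\log(2+t^{e_0}/w)$.*

The second lemma compares two parameters $\theta=(P,Q)$ and $\theta'=(P',Q')$ that can explain the same data. For a nonempty collection $\mathcal C$ of $h$-cubes, write $U(\mathcal C)$ for its union and
$$T(\mathcal C)=\log n+\#\{\text{dyadic cubes containing a member of }\mathcal C\}.$$

**Lemma 6.2** (Comparison). *There are events $\mathcal T_\theta$ with $\mathbb P_\theta(\mathcal T_\theta^c)\le t_0^{1+\alpha}$ and a constant $C_1$ with the following property. Suppose that $\mathcal T_\theta\cap\mathcal T_{\theta'}\ne\emptyset$. Then for every $\mathcal C$ and all $s,s'\ge C_1h^\beta$, with $U=U(\mathcal C)$ and $T=T(\mathcal C)$:*

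(a) $\lambda(\Omega\cap U\cap\{ff'<0,\ |f|\ge s,\ |f'|\ge s'\})\lesssim v(s\vee s')\,T$;

(b) $\lambda(\Omega\cap U\cap\{|f'|\le s\})\lesssim\lambda(\Omega'\cap U\cap\{|f'|\le4s\})+T/n$;

(c) $\int_{\Omega\cap U}|f-f'|\,d\lambda\lesssim h^\beta\lambda(U)+\sqrt{\lambda(U)T/n_Q}+T/n_Q$;

(d) *$\Omega$ and $\Omega'$ are within Hausdorff distance $r_0=C((\log n)/n)^{1/d}$.*

We call such parameters *compatible*. Let $\pi$ be a probability measure on a finite set of pairwise compatible parameters. Put
$$\bar f=E_\pi f_\theta,\qquad u=E_\pi|f_\theta|,\qquad\Omega^*=\bigcup_\theta\Omega_\theta .$$
We regard $F(x)=(f_\theta(x))_\theta$ as a Hölder function with values in $L^1(\pi)$, so that $u=\|F\|$. Dividing all $f_\theta$ by $C_\beta$ changes only constants, so we take $C_\beta=1$ for the rest of this subsection.

**Lemma 6.3** (Leverage). *For an $h$-cube $I$ and $t\ge h^\beta$, the quantity $\omega_\theta(I)=\sup_I|f_\theta|/(u+t)$ satisfies $E_\pi\omega_\theta(I)\lesssim1$.*

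Let $G$ be $F$ or one of the $f_\theta$, and let $\|D^jG\|$ be the largest norm of its partial derivatives of order $j$. Define the two scales
$$b_G=\max_{0\le j\le k}\|D^jG\|^{1/(\kappa-j)}\le1,\qquad\rho_G=\min\Big\{\|G\|^{1/\kappa},\ \min_{1\le j\le k}\Big(\frac{\|G\|}{\|D^jG\|}\Big)^{1/j}\Big\}.$$
The first is the Calderón–Zygmund scale used by Fefferman and Phong (1978). The next lemma is a covering bound in the spirit of Yomdin and Comte (2004).

**Lemma 6.4** (Covering).

(a) *We have $\rho_G\ge\|G\|/b_G^{\kappa-1}$. If $\|y-x\|\le\rho_G(x)$, then $\|G(y)-G(x)\|\lesssim\|G(x)\|\,\|y-x\|/\rho_G(x)$.*

(b) *For $r\ge r_0$, the set $\Omega^*\cap\{b_G\le r\}$ meets $\lesssim r^{\kappa\alpha-d}$ of the $r$-cubes.*

(c) *Let $k\ge1$, $b\ge r_0$ and $S=\Omega^*\cap\{b/2<b_G\le b\}$. For every $r\le1$, the set $S\cap\{\rho_G\le r\}$ meets $\lesssim N(r,b)$ of the $r$-cubes. If $t\lesssim b^\kappa$, then $\lambda(S\cap\{\|G\|\le2t\})\lesssim V(t,b)$.*

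**Step 1: reduction to a deterministic bound.** Randomized classifiers are $[0,1]$-valued functions of the data and the test point. They form a weak-$*$ compact convex subset of $L^\infty$, on which each expected excess risk is affine and continuous. By the minimax theorem of Fan (1953), the minimax risk is the supremum of the Bayes risks of finitely supported priors. Thresholding a randomized classifier at $1/2$ at most doubles its excess risk.

Given such a prior and the data, condition the posterior on the set of $\theta$ for which the data lie in $\mathcal T_\theta$. Call the result $\pi$, and use the classifier $\mathbb I\{\bar f>0\}$. The events $\mathcal T_\theta^c$ contribute at most $t_0^{1+\alpha}$. It remains to bound, for every $\pi$ as above,
$$E_\pi\int_{E_\theta}|f_\theta|\,d\lambda,\qquad E_\theta=\{x\in\Omega_\theta:f_\theta(x)\bar f(x)\le0\}.\tag{6.2}$$

**Step 2: levels and classes.** The levels are the numbers $t=2^it_0\le1$, $i\ge0$. At level $t$, let $h$ be the largest dyadic number with $h^\beta\le c_1t$, where $c_1$ is a small constant. Since $t_0^{d/\beta}\ge v(t_0)\gg(\log n)/n$, we have $h\ge r_0$.

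Fix $C_2$ with $(2t)^{1/\kappa}\le C_2h$, so that $\|G\|<2t$ implies $\rho_G\le C_2h$. Divide the points of $\Omega^*\cap\{\rho_G\le C_2h\}$ into classes. Class $h$ consists of those with $b_G\le h$. For dyadic $b>h$, class $b$ consists of those with $b/2<b_G\le b$. If $k=0$, then $b_G=\rho_G$, and we put all the points in class $h$.

Let $\mathcal N_G(b)$ be the collection of $h$-cubes meeting class $b$, together with their neighbors. By Lemma 6.4, for each $r\ge h$ its members lie in $\lesssim N(r,b)$ of the $r$-cubes. Write $N=N(h,b)$ and fix a small $\epsilon>0$. We claim that a subcollection $\mathcal C\subset\mathcal N_G(b)$ with $\xi N\ge1$ members satisfies
$$T(\mathcal C)\lesssim N\xi^{1-\epsilon},\tag{6.3}$$
provided that $d\ge2$ and $t\le t_P^{1/2}$.

Indeed, $\nu=d-(\kappa\alpha\vee1)$ is positive, because $\kappa\alpha\le1+\alpha<2$ when $\alpha<1$. Also $N(r,b)\le N(h/r)^\nu$ and $N\ge h^{-\nu}$. Therefore
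$$\sum_{r\ge h}\min\{\xi N,N(r,b)\}\le N\xi^{1-\epsilon}\sum_{r\ge h}(h/r)^{\nu\epsilon}\lesssim N\xi^{1-\epsilon},$$
and $\log n\lesssim N^\epsilon\le N\xi^{1-\epsilon}$.

If $d=1$ or $t>t_P^{1/2}$, then (6.3) holds with an additional factor $\log n$. The bounds derived from it below then acquire a fixed power of $\log n$, which we account for at the end.

**Step 3: the lowest level.** Let $t=t_0$. By the margin condition, the set $\{|f_\theta|<t\}$ contributes $\lesssim t^{1+\alpha}$ to (6.2).

Now consider $\Omega^*\cap\{u<t\}$, divided into classes for $G=F$. If $k\ge1$ and $k\alpha<1$, the classes $b>h$ have total volume $\lesssim\sum_{b>h}V(t,b)\lesssim t^\alpha$. They contribute $\lesssim t^{1+\alpha}$, since $E_\pi|f_\theta|=u$. The remaining points meet $\lesssim t^{\alpha-e_0}=t^\alpha/v(t)$ of the $h$-cubes. This count is $\sum_bN(h,b)\lesssim h^{1-d}$ if $k\alpha=1$, and $N(h,h)$ otherwise.

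Let $I$ be one of these cubes, and let $\theta'\sim\pi$. Where $u<t$, we have $\pi(|f_{\theta'}|\le2t)\ge1/2$. Lemma 6.2(b) thus gives
$$\lambda(\Omega_\theta\cap I\cap\{u<t\})\lesssim E_\pi\lambda(\Omega_{\theta'}\cap I\cap\{|f_{\theta'}|\le8t\})+\frac{\log n}n .$$
The right side does not depend on $\theta$, and $|f_\theta|\le2t\,\omega_\theta(I)$ on the set on the left. We apply Lemma 6.3, sum over $I$, and use the margin condition and $(\log n)/n\lesssim v(t)$. The contribution is again $\lesssim t^{1+\alpha}$.

**Step 4: splitting the remaining errors.** For every other $x\in E_\theta$, choose a level $t$ and a dyadic $W\ge1$ with
$$t\le|f_\theta(x)|\wedge u(x)<2t,\qquad Wt\le|f_\theta(x)|<2Wt .$$
Put $r_b=t/b^{\beta-1}$ if $\alpha\beta<1$, and $r_b=t$ otherwise. We attach to $x$ a function $G$, its class $b$ for $G$, and a dyadic number $J\ge1$.

- If $W=1$, take $J=1$. For $\alpha\beta\ge1$, take $G=f_\theta$. For $\alpha\beta<1$, let $G$ be whichever of $f_\theta$ and $F$ has the smaller $\rho_G(x)$.

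- If $W\ge2$, then $u(x)<2t$, and we take $G=F$. Let $I$ be the $h$-cube containing $x$, and let $K_\theta(I)$ be the supremum of $\|\nabla f_\theta\|$ on $I$ and its neighbors. Then $E_\pi K_\theta(I)\lesssim t/r_b$. This is clear if $r_b=t$, and otherwise follows from Taylor's formula at a point of class $b$. Take the smallest $J$ with $K_\theta(I)\le JWt/r_b$.

Let $A\subset E_\theta$ be the set of points with given $(t,W,G,b,J)$, and suppose that it meets $\xi N$ of the $h$-cubes. Then $\xi\lesssim1$ and
$$E_\pi\xi\lesssim\frac1{JW}.\tag{6.4}$$
For $W\ge2$ this is Markov's inequality, because the classes of $F$ do not depend on $\theta$. We apply it to $K_\theta(I)$ if $J>1$, and to the event $\omega_\theta(I)\ge W/3$ if $J=1$.

Next let $r=cr_b/J\le h$, with $c$ small. For $x\in A$ and $y\in B(x,r)$,
$$|f_\theta(y)-f_\theta(x)|\le|f_\theta(x)|/8,\qquad\|F(y)-F(x)\|\le u(x)/8.\tag{6.5}$$
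If $W=1$ and $\alpha\beta<1$, this follows from Lemma 6.4(a). In the other cases it follows from the Lipschitz bounds.

**Step 5: three bounds for $A$.** With $\theta'\sim\pi$, define
$$D=\Big\{x\in\Omega_\theta:\ |f_\theta|\ge\tfrac{Wt}2,\ \ u\ge\tfrac t2,\ \ E_\pi\big[|f_{\theta'}|\,\mathbb I\{f_\theta f_{\theta'}<0\}\big]\ge\tfrac u4\Big\}.$$
On $A$ the last expectation is at least $u/2$, because $f_\theta\bar f\le0$. By (6.5), $\Omega_\theta\cap B(x,r)\subset D$ for every $x\in A$.

Let $\mathcal C$ consist of the $h$-cubes meeting $A$ and their neighbors, and let $U=U(\mathcal C)$. On $D$, the values $|f_{\theta'}|<u/8$ contribute at most $u/8$ to the expectation. Hence
$$1\le2\sum_{W'\ge1\text{ dyadic}}W'\,\pi\big(f_\theta f_{\theta'}<0,\ |f_{\theta'}|\ge W'u/8\big).$$
The event on the right implies $|f_{\theta'}(x)|\ge W't/16$. It also implies $\omega_{\theta'}(I)\ge W'/24$ for the cube $I$ containing $x$. By Lemma 6.3, the cubes of $\mathcal C$ with this last property number $\lesssim\xi N/W'$ in expectation over $\theta'$. Apply Lemma 6.2(a) to that subcollection, and use (6.3) and Jensen's inequality. Writing $v=v(t)$ and taking $\epsilon\le\gamma$, we obtain
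$$\lambda(A)\le\lambda(D\cap U)\lesssim\sum_{W'}W'(W\vee W')^{-2\gamma}\,vN(\xi/W')^{1-\epsilon}\lesssim W^{-\gamma}vN\xi^{1-\epsilon}.\tag{6.6}$$

Choose one point $x\in A$ in each cube meeting $A$. The balls $B(x,r)$ have bounded overlap, so $\lambda(D\cap U)\gtrsim\xi Nr^d$. Comparison with (6.6) gives
$$\xi^\epsilon\lesssim(Jz)^d,\qquad z=v^{1/d}/r_b.\tag{6.7}$$

At each chosen point we also have $|f_\theta(x)-\bar f(x)|\ge t$. By the Remez inequality and Definition 1, every polynomial $P_0$ of degree less than $\beta$ satisfies $\int_{\Omega_\theta\cap B(x,h)}|P_0|\gtrsim h^d|P_0(x)|$. Apply this to the Taylor polynomial of $f_\theta-\bar f$ and sum over the chosen points. Averaging Lemma 6.2(c) over $\theta'$ then gives
$$\xi Nh^dt\lesssim\xi Nh^{d+\beta}+\sqrt{\xi Nh^d\,T(\mathcal C)/n_Q}+T(\mathcal C)/n_Q .$$
The constant here does not depend on $c_1$, so the first term on the right is absorbed when $c_1$ is small. Thus $\xi Nn_Qh^dt^2\lesssim T(\mathcal C)$, and (6.3) yields
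$$\xi^\epsilon\lesssim1\wedge(t_Q/t).\tag{6.8}$$

**Step 6: summation.** Fix $p<1$ close to $1$, with $p\ge1-\gamma$, and fix a large $q$. Then choose $\epsilon$ so that $\epsilon'=\epsilon(1+p/d+q)<\min\{\gamma,1-p\}$. By (6.7), (6.8), (6.4) and Jensen's inequality,
$$E_\pi\xi^{1-\epsilon}\lesssim(JW)^{\epsilon'-1}J^p(1\wedge z)^p(1\wedge t_Q/t)^q .$$
Since $|f_\theta|<2Wt$ on $A$, we can now sum (6.6) over $J$ and $W$. The contribution of level $t$ and class $b$ to (6.2) satisfies
$$\mathrm{Err}(t,b)\lesssim t\,v\,N(h,b)\,(1\wedge z)^p(1\wedge t_Q/t)^q.\tag{6.9}$$

Let $L(t)=t\Psi(t,v(t))$ for $t_0\le t\le t_P$, and $L(t)=L(t_P)(t_P/t)^\gamma$ for $t>t_P$. For $t>t_P$, the choice $p\ge1-\gamma$ ensures that $t\Psi(t,v)(v^{1/d}/t)^p\lesssim L(t)$. Apart from two cases noted below, we claim that
$$\sum_b\mathrm{Err}(t,b)\lesssim L(t)(1\wedge t_Q/t)^{d+2}.\tag{6.10}$$

*Case $\alpha\beta\ge1$.* For $b>h$ we also have $\mathrm{Err}(t,b)\lesssim tV(t,b)$. This follows from Lemma 6.4(c), applied to $f_\theta$ when $W=1$ and to $F$ when $W\ge2$; in the latter case we use $E_\pi|f_\theta|=u<2t$. Apply Lemma 6.1 with
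$$w=v\,(1\wedge v^{1/d}/t)^p(1\wedge t_Q/t)^q .$$
For $\alpha\beta>1$ this gives (6.10), once $q\min_j\tau_j\ge d+2$.

For $\alpha\beta=1$ there is an additional factor of at most $C\log n$. If also $2\gamma+(d-1)/\beta>1$, apply Lemma 6.1 with $w=v$ instead. The resulting bound $t^{1-(d-1)/\beta}v\log(2t/t_0)$ has sum $\lesssim t_0^{1+\alpha}$ over the levels.

*Case $\alpha\beta<1$ and $\beta(1+\alpha)>2$.* Take $p$ with $p(\beta-1)>1-\alpha\beta$. The right side of (6.9) increases geometrically in $b$ up to $b_t=(t/v^{1/d})^{1/(\beta-1)}$, and decreases geometrically afterwards. For $t\le t_P$ we have $b_t\le1$ and
$$vN(h,b_t)\asymp\Psi(t,v).\tag{6.11}$$
Indeed, for fixed $t$ both sides are powers of $v$, and they agree at $v=t^{d/\beta}$ and at $v=t^d$. For $t>t_P$ the term $b=1$ dominates. This proves (6.10).

*Case $\alpha\beta<1$ and $\beta(1+\alpha)\le2$.* The term $b=h$ dominates, and it is $\lesssim t^{1+\alpha-(d+p)/\beta}v^{1+p/d}$. Since $1+\alpha-(d+p)/\beta\le\gamma$, this is at most $t_0^{1+\alpha}(t_0/t)^\gamma$. The sum over the levels is $\lesssim t_0^{1+\alpha}$.

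The function $L$ grows no faster than $t^{1+d}$, so (6.10) decays geometrically beyond $t_*=t_P\wedge t_Q$. In every case the geometric decay absorbs the logarithms at the levels $t>t_P^{1/2}$. For $d\ge2$ and $\alpha\beta\ne1$, it follows that (6.2) is at most
$$C\sum_{t_0\le t\le t_*}L(t).\tag{6.12}$$
By (6.1), $L(t)\lesssim R$ in this range. Along each edge $L$ is a multiple of a power of $t$, and the exponent vanishes only if $(1+a)/(2\gamma+e)$ is constant on that edge. For nonexceptional parameters, (6.12) is therefore $\lesssim R$. For exceptional parameters, there are $O(\log n)$ levels and each bound loses at most a fixed power of $\log n$. ∎

### 6.2 Proof of Theorem 3.2

Fix $e\in[e_0,d]$. Put $t=n^{-1/(2\gamma+e)}\wedge t_Q$, $w=t^e$ and $h=t^{1/\beta}$. By (6.1), it suffices to prove the lower bound $ct\Psi(t,w)$. We round all spatial scales down to dyadic numbers, which affects only constants, and write $x=(x',x_d)$.

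Suppose that $N_0(1)=1$ and $1\le N_0(r/2)/N_0(r)\le2^{d'}$. Then there is a nested family of dyadic cubes in $[0,1]^{d'}$ with $2^{\lfloor\log_2N_0(r)\rfloor}$ cubes of side $r$, in which all cubes of one generation have equally many children. We call it a uniform tree.

*Construction for $\alpha\beta>1$.* Take $b$ from Lemma 6.1. If $k=0$, let $\rho=t$ and $f_0(y)=y$. Otherwise let $\rho=\min\{w^{1/d},\,b(t/b^\kappa)^{1/k}\}$ and
$$f_0(y)=\frac{ty}\rho+\begin{cases}y^k(y+b),&\kappa=k+1,\\ y^k(y^2+b^2)^{(\beta-k)/2},&\kappa=\beta<k+1,\end{cases}$$
smoothly cut off outside $[0,1]$. Then $t\le\rho\le h\wedge b$. Let $K\subset[0,1]^{d-1}$ be the union of the $\rho$-cubes of a uniform tree with $N_0(r)=N(r,b)$. There is one sheet, at height $y_1=0$, and we set
$$\Omega_0=\big\{x\in[0,1]^d:\ x_d\ge\max\{\rho/8,\ \operatorname{dist}_\infty(x',K)/2\}\big\}.$$

*Construction for $\alpha\beta\le1$.* Let $\rho=w^{1/d}$ and $b=(t/\rho)^{1/(\beta-1)}$, so that $\rho\le h\le b\le1$. Let $K=[0,1]^{d-1}$. Take a uniform tree in $[0,1]$ with $N_0(r)=r^{\alpha\beta-1}$. The sheets lie at the heights $y_1<y_2<\cdots$ obtained by halving the left endpoints of its intervals of length $b$. Let $g_i\ge b/2$ be the gap from $y_i$ to the next sheet, or to $1$ for the last sheet.

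Let $\chi\ge0$ be smooth, supported in $[-1/4,1/4]$, and equal to $1$ near $0$. Set
$$f_0(y)=\sum_ib^{\beta-1}(y-y_i)\,\chi\Big(\frac{y-y_i}b\Big)+\sum_i\Big[(y-y_i)\Big(1-\frac{y-y_i}{g_i}\Big)\Big]_+^\beta,$$
$$\Omega_0=K\times\bigcup_i\,[\,y_i+\rho/8,\ y_i+g_i/2\,].$$

In both constructions $f_0$ has bounded $\beta$-Hölder norm. Let $s$ denote the height above the nearest sheet below. In the first construction $f_0\gtrsim s^k(s+b)^{\kappa-k}$. In the second, $f_0\asymp s(s+b)^{\beta-1}$ for $s\le g_i/2$. In both, $f_0\asymp ts/\rho$ for $s\le\rho/8$, and $f_0\gtrsim t$ on $\Omega_0$.

*The hypercube.* An island is a set $I'\times[y_i,y_i+c_2\rho]$, where $I'$ is a $\rho$-cube of $K$ and $c_2<1/8$. Group together the islands on one sheet that lie over the same $h$-cube of $[0,1]^{d-1}$. There are $\asymp N(h,b)$ groups.

Keep a fixed fraction of the groups, chosen so that there are disjointly supported bump functions $0\le\chi_j\le1$ at scale $h$ with $\chi_j=1$ on group $j$. In each of these groups keep as many islands as possible, subject to their total volume being at most $w$. At least one is kept, since $\rho^d\le w$. The kept islands have total volume
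$$\asymp\min\{\rho b^{\kappa\alpha-1},\,wN(h,b)\}\gtrsim\Psi(t,w).$$
To see the last inequality, note that if $\rho^d\asymp w$, each group retains volume $\asymp w$. Otherwise the first term is $\asymp V(t,b)$. Now use Lemma 6.1 for the first construction and (6.11) for the second.

Let $\Omega$ be the union of $\Omega_0$ and the kept islands, and let $P_X=Q_X$ be uniform on $\Omega$. Choose $c_3$ with $f_0\ge2c_3t$ on $\Omega_0$, and then $c_2$ with $f_0\le c_3t/2$ on the islands. For signs $\sigma_j=\pm1$, put
$$f_\sigma(x)=c_0\Big(f_0(x_d)+c_3t\sum_j\sigma_j\chi_j(x)\Big).$$
Let $g_\sigma=1/4$ on $\Omega_0$, and $g_\sigma=\sigma_jC_\gamma(2c_0c_3t)^\gamma$ on group $j$. On group $j$ the function $f_\sigma$ has sign $\sigma_j$ and $|f_\sigma|\asymp t$. On $\Omega_0$ we have $f_\sigma\ge c_0f_0/2$. For small $c_0$, Definitions 2 and 3 hold and both regression functions take values in $[1/4,3/4]$.

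*Margin.* Let $m(r)=r(r\vee b)^{\kappa\alpha-1}$. The lower bounds on $f_0$ give $|f_\sigma|^\alpha\gtrsim m(s\vee\rho)$ on $\Omega$. Here we use $k\alpha\le1$ in the first construction and $\alpha\le1$ in the second. The counts in the tree give $\lambda(\Omega\cap\{s\le r\})\lesssim m(r)$ for $r\ge\rho$. Since $m$ is nondecreasing, Definition 4 follows.

*Strong density.* In the first construction, $\Omega_0$ contains $\{x_d\ge1/2\}$ and an upward cone at each of its points. It therefore has the regularity required in Definition 1.

In the second construction, take a point of $\Omega_0$ in gap $i$ and $r\le1/2$. If $r\le2g_i$, the slab containing the point supplies a fixed fraction of the ball. If $r>2g_i$, the interval $[y_i,y_i+r]$ meets at most $3r/b$ gaps. An initial part of length $l$ of any gap has measure at least $l/2-\rho/8$ in the slabs. The slabs thus cover at least $r/8$ of the interval.

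At a point of an island, use the island itself if $r\le C\rho$, and otherwise a point of $\Omega_0$ within distance $\rho$. In particular $\lambda(\Omega)\gtrsim1$, so the densities are bounded.

*Conclusion.* Changing one sign changes the law of the data by a Kullback–Leibler divergence of order at most
$$nwt^{2\gamma}+n_Qh^dt^2\lesssim1 .$$
Assouad's lemma (Tsybakov 2009, Chapter 2) bounds the minimax risk from below by $ct$ times the total volume of the kept islands. This is $\gtrsim t\Psi(t,w)$. ∎

### 6.3 Proof of Proposition 3.3

Here $L(t)=1/n$ on $[t_0,t_P]$, so (6.12) gives the upper bound.

For the lower bound, let $\nu=d-\alpha<d-1$. For a large integer $l$, the cube $[0,1]^{d-1}$ contains $l+1$ cubes of side $l^{-1/\nu}$ whose five-fold dilates are disjoint and lie inside it. Reserve one of these cubes, and repeat the construction inside each of the other $l$. Generation $i$ has $\asymp h_i^{-\nu}$ reserved cubes of side $h_i=l^{-i/\nu}$. The five-fold dilates of all reserved cubes are disjoint.

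We use the $\asymp\log n$ generations with $t_i=h_i^\beta\in[t_0,t_P]$. In each of their reserved cubes, place an island of height $t_i/32$ whose base $I'$ is a cube of volume $v(t_i)/t_i$. The side of $I'$ lies between $t_i$ and $h_i$. Let $\Omega$ be the union of the islands and of the sets
$$\big\{x\in[0,1]^d:\ x_d\ge\max\{t_i/8,\ \operatorname{dist}_\infty(x',I')/2\}\big\}.$$

Let $f_\sigma$ be $c_0$ times the sum of $x_d$ and one bump per island. The bump has scale $h_i$, equals $\pm t_i/16$ on its island, and is supported over the three-fold dilate of the reserved cube. Off the islands we have $f_\sigma\ge c_0x_d/2$ on $\Omega$. Define $g_\sigma$ and the marginals as in Section 6.2. Definitions 1–3 are verified as there.

For the margin condition, the set $\Omega\cap\{|f_\sigma|<cr\}$ lies below height $r$ and involves only generations with $t_i\le r$. We have $t_ih_i^{-\nu}v(t_i)=1/n=t_0^{1+\alpha}$. The volume of this set is therefore at most a constant times
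$$r^{d-\nu}+\sum_{i:\,t_i\le r<h_i}h_i^{-\nu}\,r\big(r^{d-1}+v(t_i)/t_i\big)\lesssim r^\alpha+\frac{r}{nt_0^2}\,\mathbb I\{r\ge t_0\}\lesssim r^\alpha .$$
Each sign change has bounded divergence. In Assouad's lemma each generation contributes $\gtrsim t_ih_i^{-\nu}v(t_i)=1/n$, which gives the claim. ∎

### 6.4 Proof of Theorem 4.1

Put $v(t)=(\sum_in_it^{2\gamma_i})^{-1}$, $n=\max_in_i$ and $\gamma=\min_i\gamma_i$. In (6.1), replace $n^{-1/(2\gamma+e)}$ by the solution of $v(t)=t^e$, which is of order $\min_in_i^{-1/(2\gamma_i+e)}$.

In Lemma 6.2, impose the source inequalities for every source. Part (a) then follows from the best source, and parts (b) and (d) from the largest sample. The rest of Section 6.1 uses four properties of $v$, all of which still hold:

- $v(Wt)\le W^{-2\gamma}v(t)$ for $W\ge1$;
- $v(t_0)\gg(\log n)/n$;
- $n^{-C}\le t_0\le t_P\le n^{-c}$;
- $L$ is comparable to a piecewise power of $t$ with boundedly many pieces, whose exponents are those for the single sources.

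In Section 6.2, define one function $g_\sigma$ for each source. The source divergences add up to at most $Cw/v(t)\lesssim1$. ∎

## 7. Proofs of the Auxiliary Lemmas

### 7.1 Proof of Lemma 6.1

If $k=0$, then $wN(h,h)\asymp\Psi(t,w)\le t^\alpha$, and both claims follow.

Let $k\ge1$ and $\alpha\beta>1$, so that $k\alpha\le1<\kappa\alpha$. For $b\ge h$, the quantity $N(h,b)$ increases geometrically in $b$. The quantity $V(t,b)$ decreases geometrically, unless $k\alpha=1$. The two terms in the minimum are equal at
$$w=w_b=h^{d-1}b(t/b^\kappa)^{1/k},$$
and $w_b$ decreases in $b$. The values $w_h$ and $w_1$ are of order $t^e$ for the abscissas $e$ of $M_2$ and $M_3$.

- If $w\le w_1$, the sum is of order $wh^{1-d}\asymp\Psi(t,w)$, and we take $b=1$. This is the only case when $k\alpha=1$.
- If $w\ge w_h$, the sum is of order $wN(h,h)\asymp\Psi(t,w)$. We take $b=t^{1/\kappa}$, for which $V=t^\alpha$.
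- Otherwise $w=w_b$ for some $b\in(h,1)$, and the sum is of order $V(t,b)$. This is a power of $w$ that agrees with $\Psi$ at both ends of the range, and hence throughout it.

If $\alpha\beta=1$, then $wN(h,b)\asymp\Psi(t,w)$ for all $b$. Since $V(t,b)$ decreases geometrically from order $t^\alpha$, the stated logarithm results. ∎

### 7.2 Proof of Lemma 6.2

Let $j$ be the number of dyadic cubes containing a member of $\mathcal C$. These cubes form a tree, so at most $2^{2^dj}$ collections have a given value of $j$.

We use the coding of Kolmogorov and Tikhomirov (1959). At the center of each cube of the tree, of side $r$, record each derivative of $f$ of order $i<\beta$, rounded to a multiple of $r^{\beta-i}$. By Taylor's formula, the record of a cube leaves $O(1)$ possibilities for the record of each child. Hence there is a set $\mathcal F(\mathcal C)\subset\mathcal H(\beta,C_\beta)$ with $\log|\mathcal F(\mathcal C)|\lesssim j$ that approximates every $f$ within $C_0h^\beta$ on $U$, for some $C_0\ge1$.

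For $f_1,f_2\in\mathcal F(\mathcal C)$ and dyadic $s_1,s_2\in[h^\beta,4C_\beta]$, consider the sets
$$A=U,\qquad A=U\cap\{\pm f_1\ge s_1,\ \mp f_2\ge s_2\},\qquad A=U\cap\{|f_1|\le s_1\}.$$
Let $\mathbb P_n$ and $\mathbb Q_n$ be the two empirical measures. The event $\mathcal T_\theta$ requires, for all $\mathcal C$ and all these choices, that
$$|(\mathbb P_n-P)\varphi|\le C\big(\sqrt{P_X(A)T/n}+T/n\big)\quad\text{for }\varphi=\mathbb I_A\text{ and }\varphi=(y-\tfrac12)\mathbb I_A,$$
$$|(\mathbb Q_n-Q)\varphi|\le C\big(\sqrt{\lambda(U)T/n_Q}+T/n_Q\big)\quad\text{for }\varphi=\mathbb I_U\operatorname{sign}(f_1-f_2)\,(y-\tfrac12-f_2).$$
The second condition is void if $n_Q=0$. There are at most $\exp(O(j))$ conditions for each $j$. Bernstein's inequality and a union bound give the stated probability when $C$ is large.

Suppose the same data lie in $\mathcal T_\theta$ and $\mathcal T_{\theta'}$. The conditions for indicators give
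$$P_X(A)\lesssim P'_X(A)+T/n,\qquad P'_X(A)\lesssim P_X(A)+T/n.\tag{7.1}$$
Take $C_1=8C_0$. We may assume that $s,s'\le C_\beta$.

(a) Let $f_1,f_2$ approximate $f,f'$, and take $s_1\in(s/4,s/2]$ and $s_2\in(s'/4,s'/2]$. The set $A=U\cap\{f_1\ge s_1,\ f_2\le-s_2\}$ contains $U\cap\{f\ge s,\ f'\le-s'\}$. On $A$ we have $f\ge s/8$ and $f'\le-s'/8$. With $M=P_X(A)+P'_X(A)$, Definition 2 gives
$$s^\gamma P_X(A)+s'^\gamma P'_X(A)\lesssim\int_Ag\,dP_X-\int_Ag'\,dP'_X\lesssim\sqrt{MT/n}+T/n .$$
By (7.1), either $M\lesssim T/n$ or both $P_X(A)$ and $P_X'(A)$ are of order $M$. In either case $M\lesssim v(s\vee s')T$. The opposite signs are treated in the same way.

(b) Let $f_1$ approximate $f'$, and take the smallest dyadic $s_1\ge s+C_0h^\beta$. Apply (7.1) to $U\cap\{|f_1|\le s_1\}$.

(c) Let $f_1,f_2$ approximate $f,f'$. The target test function satisfies
$$Q\varphi\ge\int_U(|f-f'|-3C_0h^\beta)\,dQ_X,\qquad|Q'\varphi|\le C_0h^\beta Q'_X(U).$$
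Both means are close to $\mathbb Q_n\varphi$, which gives the claim.

(d) For $x\in\Omega$, let $\mathcal C$ consist of the $h$-cubes meeting $B(x,h)$. Then $T\lesssim\log n$ and $P_X(U)\gtrsim h^d$. For a large multiple $h^d$ of $(\log n)/n$, (7.1) forces $P'_X(U)>0$. ∎

### 7.3 Proof of Lemma 6.3

Let $p_\theta$ be a Taylor polynomial of $f_\theta$ on $I$, so that $|f_\theta-p_\theta|\lesssim t$ there. The polynomials of degree less than $\beta$, divided by $u+t$, form a space of continuous functions on $\bar I$ of fixed dimension $D_0$.

Choose Fekete points $x_1,\dots,x_{D_0}\in\bar I$, that is, points maximizing the absolute determinant of a basis evaluated at them. Cramer's rule gives
$$\sup_I\frac{|p_\theta|}{u+t}\le\sum_{i=1}^{D_0}\frac{|p_\theta(x_i)|}{u(x_i)+t}.$$
The points do not depend on $\theta$, and $E_\pi|p_\theta(x_i)|\lesssim u(x_i)+t$. ∎

### 7.4 Proof of Lemma 6.4

We need a one-dimensional fact, which is a vector-valued form of van der Corput's sublevel argument.

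**Lemma 7.1.** *Let $H$ be a $C^j$ function from a compact interval to a finite-dimensional normed space. Suppose that $\|H^{(j)}-H_0\|\le\|H_0\|/2$ for some vector $H_0\ne0$. Then there is a set $Z$ of at most $C(j)$ points such that*
$$\operatorname{dist}(x,Z)\,\|H^{(i+1)}(x)\|\le C(j)\,\|H^{(i)}(x)\|\qquad\text{for all }x\text{ and }0\le i<j .$$

*Proof.* By downward induction on $i$, we construct increasing sets $Z_i$ of bounded size that contain the endpoints. Writing $\Delta_i=\operatorname{dist}(\cdot,Z_i)$, we require two properties.

- $(\mathrm A_i)$ On each interval between points of $Z_i$, some linear functional $\ell$ of norm one satisfies $\ell(H^{(i)})\ge c\|H^{(i)}\|$.
- $(\mathrm B_i)$ $\|H^{(i)}(y)\|\ge c\|H^{(i)}(x)\|$ whenever $|y-x|\le\Delta_i(x)/2$.

For $i=j$, take the two endpoints and a norming functional of $H_0$.

Consider a closed interval between consecutive points of $Z_{i+1}$, with its functional $\ell$. The function $\phi=\ell(H^{(i)})$ is nondecreasing there, and for $x<y$,
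$$\|H^{(i)}(y)-H^{(i)}(x)\|\le\int_x^y\|H^{(i+1)}\|\le C(\phi(y)-\phi(x)).\tag{7.2}$$
Let $x^*$ minimize $\|H^{(i)}\|$ on this interval, with minimum $\delta$, and add $x^*$ to $Z_i$. By $(\mathrm B_{i+1})$ and (7.2),
$$\Delta_i(x)\|H^{(i+1)}(x)\|\lesssim\Big|\int_{x^*}^x\|H^{(i+1)}\|\Big|\lesssim\|H^{(i)}(x)\|+\delta\le2\|H^{(i)}(x)\| .$$
This is the required inequality, and Gronwall's lemma gives $(\mathrm B_i)$.

Where $|\phi|\ge\delta$, (7.2) gives $\|H^{(i)}\|\le\delta+C(|\phi|+\delta)\lesssim|\phi|$. Thus $\ell$ or $-\ell$ satisfies $(\mathrm A_i)$ there. By (7.2), the interval $\{|\phi|<\delta\}$ splits into $O(1)$ pieces on which $H^{(i)}$ varies by at most $\delta/2$. On each piece, a norming functional of any one value satisfies $(\mathrm A_i)$. Add the endpoints of all these intervals to $Z_i$. ∎

We now prove Lemma 6.4.

(a) Put $z=\|G\|/b_G^\kappa\le1$. The bounds $\|D^jG\|\le b_G^{\kappa-j}$, one of which is an equality, give
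$$b_Gz\le\rho_G\le b_Gz^{1/k},\tag{7.3}$$
the upper bound being for $k\ge1$. The continuity estimate is Taylor's formula of degree $k$, with remainder $O(\|y-x\|^\kappa)$.

Applying the same formula to the derivatives shows that $\rho_G(y)\gtrsim\rho_G(x)$ if $\|y-x\|\le c\rho_G(x)$. Consequently, for all $x$ and $y$,
$$\rho_G(y)\lesssim\rho_G(x)+\|y-x\|.\tag{7.4}$$

(b) Let $G=F$, and let $x\in\Omega^*$ satisfy $b_F(x)\le r$. Taylor's formula for each $f_\theta$ gives $E_\pi\sup_{B(x,2r)}|f_\theta|\lesssim r^\kappa$. With $\pi$-probability at least $1/2$, we therefore have $|f_\theta|<Cr^\kappa$ on this ball. By Lemma 6.2(d) and Definition 1, the ball has mass $\gtrsim r^d$ under every target marginal.

Choose one such $x$ in each $r$-cube meeting the set. The balls have bounded overlap, so the margin condition bounds $r^d$ times their number by $Cr^{\kappa\alpha}$. For $G=f_\theta$ the argument is the same, without the averaging.

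(c) For $r\ge cb$, the count follows from (b). Let $r<cb$. By (b), $S$ is covered by $\lesssim b^{\kappa\alpha-d}$ balls $B(x_0,cb)$ with $x_0\in S$. By (7.4), it suffices to prove that
$$\lambda\big(B(x_0,2cb)\cap\{\rho_G\le Cr\}\big)\lesssim rb^{d-1}.\tag{7.5}$$
Replacing $G$ by $b^{-\kappa}G(x_0+b\,\cdot)$ reduces this to the case $b=1$ and $x_0=0$. The derivatives of order at most $k$ are then bounded and uniformly Hölder on the unit ball. Also $\|D^jG(0)\|\gtrsim1$ for some $j\le k$.

The directional derivative $\partial_\tau^jG(0)$ is a polynomial in $\tau$. Its norm is $\gtrsim1$ for all $\tau$ in some ball of fixed small radius centered on the unit sphere. In this ball choose a grid of $(k+1)^d$ directions with fixed spacing. Polynomial interpolation gives
$$\|D^iG\|\lesssim\max_\tau\|\partial^i_\tau G\|\qquad(i\le k),$$
where the maximum is over the grid.

For small $c$, Lemma 7.1 applies to the restriction $H$ of $G$ to every chord of $B(0,2c)$ in one of these directions. With $\Delta=\operatorname{dist}(\cdot,Z)$, it gives $\Delta^i\|H^{(i)}\|\lesssim\|H\|$ for $i\le j$. In particular $\Delta^j\lesssim\|H\|$. The same inequality therefore holds for $j<i\le k$, and $\Delta^\kappa\lesssim\|H\|$.

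By Fubini's theorem, outside a set of volume $\lesssim C'r$ we have $\Delta\ge C'r$ in all the directions at once. At such points $\rho_G\gtrsim C'r$. Taking $C'$ large proves (7.5).

For the volume bound, (7.3) shows that $\rho_G\lesssim r=b(t/b^\kappa)^{1/k}$ on $S\cap\{\|G\|\le2t\}$. Hence the volume is $\lesssim r^dN(r,b)\asymp V(t,b)$. ∎

Finally, we verify Remark 2. If $\pi$ is a point mass, the proof above holds with $r_0=0$. When $d=1<\kappa\alpha$, part (b) shows that $b_f\gtrsim1$ on $\Omega$. Part (c) then gives $\lambda(\Omega\cap\{|f|\le t\})\lesssim t^{1/k}$, with $k=\lfloor1/\alpha\rfloor$. Conversely, the margin condition with exponent $1/k$ implies the one with exponent $\alpha$.
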